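\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\no}[1]{\|#1\|}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[Global well-posedness of NLS on the half-plane]{Global Well-Posedness of the Defocusing Nonlinear Schr\"odinger Equation on the Half-Plane above the Scaling Exponent}
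\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The defocusing nonlinear Schr\"odinger equation on the half-plane with nonzero Dirichlet data is shown to be globally well-posed in $H^s$ for every odd power $p\ge3$ and every $s\ne\frac12$ with $1-\frac2{p-1}<s\le\frac32$. The lower bound is the scaling exponent, which is zero for the cubic equation. Both data may be large. The boundary datum lies in the natural trace space and has more than $1-\frac4{3(p-1)}$ time derivatives in $L^2$. The proof uses transport estimates that involve the energy of the low frequencies but not their mass.
\end{abstract}
\maketitle

\section{Introduction and Results}

We study the following initial-boundary value problem (IBVP) for the defocusing nonlinear Schr\"odinger (NLS) equation on the half-plane $\Omega=\R\times\R^+$:
\begin{equation}\label{nls}
\begin{aligned}
&iu_t+\Delta u=|u|^{p-1}u, &&(t,x)\in(0,T)\times\Omega,\\
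&u(0,x)=u_0(x), &&x\in\Omega,\\
&u(t,x_1,0)=g(t,x_1), &&(t,x_1)\in(0,T)\times\R,
\end{aligned}
\end{equation}
where $p=3,5,7,\dots$ and $T>0$ is arbitrary. We prove that it is well-posed on the whole interval $[0,T]$ for large data, at Sobolev regularity arbitrarily close to the scaling exponent $s_c$. Throughout,
\[
k=\frac2{p-1},\qquad s_c=1-k,\qquad \theta_p=1-\frac{2k}3 .
\]

Himonas and Mantzavinos \cite{hm} used the unified transform of Fokas to prove local well-posedness, for either sign of the nonlinearity, when $1<s\le\frac32$ and $g$ belongs to the Bourgain-type space $B_T^s$ recalled below. Local results at lower regularity are due to Ran, Sun and Zhang \cite{rsz}, Audiard \cite{au}, Himonas and Yan \cite{hy}, and Fan, Li and Liu \cite{fll}. They cover the range $s>s_c$.

The global theory is less complete, because the boundary datum destroys the conservation of both mass and energy. Following the approach of \cite{sb,bsz}, global well-posedness in $H^1$ was proved in \cite{rsz} for $g\in H^1_tL^2_{x_1}\cap L^2_tH^{3/2}_{x_1}$. In \cite{fll} it was extended to $1\le s<\frac52$, for boundary data in the trace space that also belong to $H^1_{t,x_1}$. The global results of \cite{fll} for $s<1$ concern nonlinearities that are at most quadratic. On the whole plane, in contrast, the cubic equation is globally well-posed in $L^2$ by Dodson's theorem \cite{do} (see also \cite{wa}). Su and Zhao \cite{sz} recently treated the cubic equation on $\R^3$ for all $s>\frac12$, and the range $s>s_c$ was then obtained on $\R^2$ for odd $p\ge5$ in \cite{pl}.

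We now define the spaces for the boundary data. Let $X^{s,b}$ have the norm $\no{\jp{\xi_1}^s\jp{\tau+\xi_1^2}^b\,\widehat g(\tau,\xi_1)}_{L^2}$, and set
\[
B^s=X^{0,\frac{2s+1}4}\cap X^{s,\frac14},\qquad
B^{s,\theta}=B^s\cap H^\theta(\R_t;L^2(\R_{x_1})).
\]
The spaces $B^s_T$ and $B_T^{s,\theta}$ consist of the restrictions to $0<t<T$. For $s>\frac12$ we impose the compatibility condition
\begin{equation}\label{comp}
u_0(x_1,0)=g(0,x_1).
\end{equation}
Solutions are understood in the sense of the integral equation \eqref{duh}.

\begin{theorem}[Global well-posedness on the half-plane]\label{main}
Let $p\ge3$ be odd, and suppose that $s_c<s\le\frac32$, $s\ne\frac12$, $\theta>\theta_p$ and $T>0$. For all $u_0\in H^s(\Omega)$ and $g\in B_T^{s,\theta}$, satisfying \eqref{comp} if $s>\frac12$, IBVP \eqref{nls} has a unique solution
\[
u\in C([0,T];H^s(\Omega))\cap L^{p-1}(0,T;L^\infty(\Omega)).
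\]
The data-to-solution map is bounded and Lipschitz continuous on bounded sets.
\end{theorem}

For the cubic equation the conditions are $s>0$ and $\theta>\frac13$, where \cite{rsz,fll} require $s\ge1$ and $\theta\ge1$. Since $\theta_p<1$, the assumption on $g$ is weaker than in those works for every $p$, even when $s\ge1$. Moreover, $B^s=B^{s,s/2}$. Hence every $g\in B^s_T$ is allowed if
\[
p=3,\quad \tfrac23<s\le\tfrac32,\qquad\text{or}\qquad p=5,\quad\tfrac43<s\le\tfrac32 .
\]
In particular, all the defocusing cubic solutions of \cite{hm} exist on $[0,T]$.

\begin{remark}
The defocusing sign is necessary, since the focusing equation has solutions that are odd in $x_2$ and blow up \cite{gl}. Below $s_c$ the initial value problem is ill-posed \cite{cct}. Two questions are not settled here: the endpoint $s=s_c$, and whether $g\in B_T^s$ alone suffices for every $s>s_c$.
\end{remark}

Theorem \ref{main} follows from the local theory and the next bound. We call a solution \emph{regular} if it belongs to $L^\infty_tH^2(\Omega)\cap W^{1,\infty}_tL^2(\Omega)$.

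\begin{theorem}[A priori bound]\label{apriori}
Let $s_c<s<1$ and $\theta>\theta_p$. There is $s_1\in(s_c,s)\setminus\{\frac12\}$ such that every regular solution on $[-1,T+1]$ with $\no{u(0)}_{H^s}+\no g_{B^{s,\theta}}\le D$ satisfies
\[
\sup_{0\le t\le T}\no{u(t)}_{H^{s_1}(\Omega)}\le C(p,s,\theta,T,D).
\]
\end{theorem}

As in the $I$-method \cite{ckstt}, we show that the energy of the low frequencies is almost conserved. This energy moves slowly, so a high-frequency wave crosses it only once. The pairing of high-frequency mass with low-frequency energy, combined with an induction on frequency, is due to Su and Zhao \cite{sz}. Directional interaction identities go back to Planchon and Vega \cite{pv}.

The boundary calls for two further ingredients. First, we localize in the frequencies dual to $(t,x_1)$, which respects the boundary condition. Second, our bound for the mass grows with the frequency cutoff, so the interaction estimates must not depend on it. In the cubic case the low frequencies exert a force of size $h^{3/4}$, where $h$ is their energy density. Theorem \ref{key} controls this sublinear power of $h$. Its proof adapts Guth's argument for the multilinear Kakeya inequality \cite{gu} and the reduction to transversal interactions of Bourgain and Guth \cite{bg} to densities with sources. See \cite{he} for a related decomposition of Schr\"odinger waves.

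\head{Structure of the paper.}
Section 2 contains the local theory. The transport estimates are proved in Section 3 and used in Section 4 to prove Theorem \ref{apriori}. Theorem \ref{main} is deduced in Section 5.

\section{The Linear IBVP and Local Solutions}

We write $\cL=i\p_t+\Delta$ and $F(u)=|u|^{p-1}u$. We take $g\in B^{s,\theta}$ supported in $-2<t<T+2$, and we work on subintervals of $[-1,T+1]$. Constants may depend on $p,s,\theta,T$ and on a bound $D$ for the norms of the data.

\head{The boundary datum.}
Since $\xi_1^2\le|\tau+\xi_1^2|+|\tau|$, we have
\begin{equation}\label{par}
g\in L^2_tH^{s'+\frac12}_{x_1}\cap H_t^{\frac{2s'+1}4}L^2_{x_1}\qquad\text{if }\ 0\le s'\le s,\quad 2s'+1\le4\theta .
\end{equation}
Here we may take $s'>s_c$, because $2s_c+1=3\theta_p$. Also, $g\in L^{2p}(\R^2)$ whenever $s>\frac12$. For $p=3$ this is the embedding $X^{0,b}\subset L^6$, $b>\frac12$. For $p\ge5$ it is the anisotropic Sobolev embedding, since
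\[
\Big(\frac12-\frac1{2p}\Big)\Big(\frac1\theta+\frac1{s'+1/2}\Big)<\frac{5(p-1)^2}{2p(3p-7)}\le1 .
\]

Let $w$ solve $\cL w=0$ in $\Omega$, with boundary value $g$ and $w(-3)=0$. By \cite[Proposition 3.2]{rsz} (see also \cite{au,hm}), on bounded time intervals and for $s\ge0$,
\begin{equation}\label{lin}
\no w_{C_tH^s}+\no w_{L^q_tW^{s,r}}\lesssim\no g_{B^s},\qquad \tfrac1q+\tfrac1r=\tfrac12,\quad 2\le r<\infty .
\end{equation}
Fix $q>p-1$ with $q(1-s)<2$, and put $Z^s(I)=C(I;H^s)\cap L^q(I;L^\infty)$. Then $w\in Z^s$ by Sobolev embedding.

Let $H^s_D$ consist of the restrictions to $\Omega$ of the functions in $H^s(\R^2)$ that are odd in $x_2$. It equals $H^s(\Omega)$ for $s<\frac12$, and it is the subspace with zero trace for $\frac12<s\le2$. The Dirichlet group $e^{it\Delta_D}$ maps $H^s_D$ into $Z^s$. A \emph{solution} is a function $u\in C_tH^s\cap L^{p-1}_tL^\infty$ with $u-w\in C_tH^s_D$ and
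\begin{equation}\label{duh}
u(t)=w(t)+e^{i(t-t_0)\Delta_D}(u-w)(t_0)-i\int_{t_0}^te^{i(t-t')\Delta_D}F(u(t'))\,dt'.
\end{equation}
Solutions are unique by Gronwall's inequality in $L^2$.

\begin{proposition}[Local solutions]\label{local}
Let $s$ be as in Theorem \ref{main} and let $A\ge2$. Compatible data at time $t_0$ with $H^s$ norm at most $A$ give a solution for $|t-t_0|\le cA^{-C}$. It has $Z^s$ norm $O(A)$ and is a Lipschitz function of the data. It continues in $H^s$ as long as its $L^{p-1}_tL^\infty$ norm stays bounded.
\end{proposition}

\begin{proof}
We use $\no{F(u)}_{H^s}\lesssim\no u_\infty^{p-1}\no u_{H^s}$. If $s<\frac12$, then $F(u)\in H^s_D$. If $s>\frac12$, let $\mathcal E\phi=e^{-x_2\jp{D_1}}\phi$. By the trace theorem, $F(u)-\mathcal EF(g)$ lies in $H^s_D$ and has norm $O(\no{F(u)}_{H^s})$.

For $\psi\in H^2_D$, Green's formula gives $\langle\mathcal E\phi,(1-\Delta)\psi\rangle=\langle\phi,\p_2\psi|_{x_2=0}\rangle$. The smoothing estimate of \cite{kpv} gives $\no{\p_2e^{it\Delta_D}\psi|_{x_2=0}}_{L^2(\R^2)}\lesssim\no\psi_{H_D^{1/2}}$. By duality, the Duhamel integral of $\mathcal EF(g)$ has norm $O(\no{F(g)}_2)$ in $C_tH^{3/2}_D\subset Z^s$.

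In both cases the integral in \eqref{duh} therefore has $Z^s(I)$ norm at most
\[
C+C\int_I\no u_\infty^{p-1}\no u_{H^s}\,dt\le C+C|I|^{1-\frac{p-1}q}\no u_{Z^s(I)}^p .
\]
Differences are estimated in the same way. The contraction mapping theorem and Gronwall's inequality finish the proof.
\end{proof}

\head{Tangential frequencies.}
We call $\zeta=(\tau,\xi_1)$ the tangential frequency, and we identify a symbol $\pi(\zeta)$ with its Fourier multiplier. Fix a real even $\chi\in C_c^\infty(\R^2)$ that equals $1$ for $|\tau|^{1/2}+|\xi_1|\le1$ and vanishes for $|\tau|^{1/2}+|\xi_1|\ge2$. Let $S_L=\chi(\tau/L^2,\xi_1/L)$.

\begin{lemma}[Bounds from the local theory]\label{crude}
Let $s_c<s\le1-\frac1p$, $s\ne\frac12$. Let $u$ be a solution on $I=[t_-,t_+]$ with $\sup_I\no u_{H^s}\le A$, where $A\ge2$, and put $U=1_Iu$.
\begin{enumerate}
\item[(i)] We have $\no{F(U)}_{L^1_tL^2}\lesssim A^C$. For Schwartz kernels $\kappa(t,x_1)$ and all $t\in\R$,
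\[
\no{\kappa*U(t)}_{H^2(\Omega)}\lesssim A^C\sum_{|\alpha|\le2}\sup_{t'\in I}\no{\p^\alpha\kappa(t-t')}_{L^1_{x_1}} .
\]
\item[(ii)] For some $c>0$ and all $L\ge1$, $\no U_{L^{p+1}_{t,x}}+L^c\no{U-S_LU}_{L^{p+1}_{t,x}}\lesssim A^C$.
\item[(iii)] If $t_-+d\le t\le t_+-d$ and $L\ge1$, then at time $t$,
\[
\no{\nabla S_LU}_2^2+L^{-2}\no{\p_tS_LU}_2^2+\no{S_LU}_{p+1}^{p+1}\le C(A,d)L^{2-2s}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=2/(1-s)$, so that $p-1<m\le2p$. By Proposition \ref{local}, $u$ is $O(A^C)$ in $L^\infty_tL^m\cap L^q_tL^\infty$, with $q<m$ as close to $m$ as we wish. Now $\no{F(u)}_2\le\no u_m^{m/2}\no u_\infty^{p-m/2}$ and $\frac32-\frac pm>\frac s2$. Hence
\begin{equation}\label{Fshort}
\no{F(u)}_{L^1(J;L^2)}\lesssim A^C|J|^{s/2},\qquad J\subset I .
\end{equation}
Part (i) follows from this and the following identity in $\Omega$:
\begin{equation}\label{d22}
\p_2^2U=F(U)-iU_t-\p_1^2U+iu(t_-)\delta_{t=t_-}-iu(t_+)\delta_{t=t_+}.
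\end{equation}

Let $M_L$ be a spatial mollifier at scale $1/L$ that samples only points with larger $x_2$. Then $\no{u-M_Lu}_2+L^{-2}\no{M_L\Delta u}_2\lesssim AL^{-s}$. Taking $L=|t-t'|^{-1/2}$ and using the equation and \eqref{Fshort}, we get
\[
\no{u(t)-u(t')}_2\lesssim A^C|t-t'|^{s/2}.
\]
Thus $\no{U-S_LU}_{L^2_{t,x}}\lesssim A^CL^{-s}$. Interpolation with the bound in $L^{m+q}_{t,x}$ gives (ii), since $m+q>p+1$.

At the times in (iii), $(S_{2L}-S_L)U$ is $O(L^{-s})$ in $L^2$. Its time derivative and its second space derivatives are $O(L^{2-s})$ in $L^2$, by \eqref{Fshort} and \eqref{d22}. Interpolate and sum over dyadic scales. For the last term use $\no v_{p+1}^{p+1}\lesssim\no v_{p-1}^{p-1}\no{\nabla v}_2^2$.
\end{proof}

\section{Transport Estimates on the Plane}

Let $N$ be a large parameter and let $J$ be a time interval with $|J|\le N^3$. Space-time norms and double integrals are taken over $J\times\R^2$. We write $A\lessapprox B$ for $A\lesssim(\log N)^CB$.

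Let $\omega(x)=c\jp x^{-10}$ have integral one, and let $\omega_\lambda(x)=\lambda^2\omega(\lambda x)$. Then $|\nabla\omega_\lambda|\lesssim\lambda\omega_\lambda$, and $\omega_\lambda*\omega_\mu\simeq\omega_\mu$ for $\mu\le\lambda$. If $f$ has spectrum in the ball $B(\xi_0,\lambda)$, then
\begin{equation}\label{bern}
|f|^2+\lambda^{-2}|(\nabla-i\xi_0)f|^2\lesssim\omega_\lambda*|f|^2 .
\end{equation}
For a unit vector $n$, let $\Pi_nf$ be the integral of $f$ over the lines perpendicular to $n$. Let $\no f_{n,q}$ denote the norm of $L^2_{t,\,x\cdot n}L^q_{x\cdot n^\perp}$.

\head{Flows.}
A \emph{flow} of velocity $c\in\R^2$ and spread $r\ge0$ is a function $h\ge0$ such that
\[
\p_th+c\cdot\nabla h+\dv j=0\quad\text{for some $j$ with}\quad|j|\le rh .
\]
Its mass $\no h=\int h\,dx$ is constant. A flow on $J$ extends to all times by taking $j=0$ outside $J$. It is also a flow of velocity zero and spread $|c|+r$. Sums and spatial averages of flows with the same velocity are flows.

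\begin{lemma}[Properties of flows]\label{flow}\
\begin{enumerate}
\item[(i)] Suppose that $f\ge0$, $\p_tf+c\cdot\nabla f+\dv j=\sigma$ and $|j|\le rf$. Then $f$ is bounded by a flow of velocity $c$, spread $r$ and mass at most $\inf_t\no{f(t)}_1+\no\sigma_1$.
\item[(ii)] Let $h,h'$ have velocities $c,c'$ and spreads $r,r'$. If $d=|(c-c')\cdot n|\ge2(r+r')$, then $\iint\Pi_nh\,\Pi_nh'\le2\no h\no{h'}/d$.
\item[(iii)] If $|c\cdot n|\ge2r$, then $\int\Pi_nh\,dt\le2\no h/|c\cdot n|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we may take $c=0$. Then use $h=f+\int_{t'<t}\sigma_-\,dt'+\int_{t'>t}\sigma_+\,dt'$. For (ii), differentiate $\iint_{y>y'}\Pi_nh(t,y)\,\Pi_nh'(t,y')\,dy\,dy'$ in time. The derivative has a fixed sign and modulus at least $\frac d2\int\Pi_nh\,\Pi_nh'$. For (iii), differentiate the mass of a half-plane.
\end{proof}

\head{Waves.}
For $\lambda>0$, tile the frequency plane by squares $Q$ of side $\lambda$ with centers $\xi_Q\in\lambda\mathbb Z^2$. Let $f=\sum_Qf_Q$ be given by a smooth partition of unity $\psi((\xi-\xi_Q)/\lambda)$, where $\psi$ is supported in $[-1,1]^2$ and equals $1$ near the origin. Parseval's identity for Fourier series gives, for every $M$,
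\begin{equation}\label{bessel}
\sum_Q|f_Q(x)|^2\lesssim_M\int\lambda^2\jp{\lambda y}^{-M}|f(x-y)|^2dy .
\end{equation}
A \emph{wave} is a function $z\in H^1(J;L^2(\R^2))$ with spatial spectrum in a fixed ball. We set
\[
[z]=\sup_{t\in J}\no{z(t)}_2^2+\sup_{\lambda\ge N^{-10}}\min(\lambda,1)\sum_Q\no{\im(\bar z_Q\,\cL z_Q)}_1,
\qquad z^*_\lambda=(\omega_\lambda*|z|^2)^{1/2}.
\]
The quantity $[z]$ is quadratic in $z$ and subadditive in $J$. Taking $\lambda$ large shows that $\no{\im(\bar z\cL z)}_1\le[z]$.

We use the identity $\p_t|z|^2+2\dv\im(\bar z\nabla z)=2\im(\bar z\cL z)$. Together with \eqref{bern}, it shows that $\rho_Q=\omega_\lambda*|z_Q|^2\gtrsim|z_Q|^2$ satisfies, for $\lambda\lesssim1$,
\begin{equation}\label{rhoQ}
\p_t\rho_Q+2\xi_Q\cdot\nabla\rho_Q+\dv j_Q=\sigma_Q,\qquad|j_Q|\le C\lambda\rho_Q,\qquad\sum_Q\no{\sigma_Q}_1\lesssim[z]/\lambda .
\end{equation}
In the same way, if $z$ has spectrum in $B(\xi_0,r)$, then $|z|^2$ is bounded by a flow of velocity $2\xi_0$, spread $Cr$ and mass $O([z])$.

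We say that a wave $z$ and a flow $h$ of velocity $c$ are \emph{$\delta$-transversal} if $z$ has spectrum in $B(\xi_0,\delta d)$ and $h$ has spread at most $\delta d$, where $d=|2\xi_0-c|$. The constants below are uniform for $d$ in compact subsets of $(0,\infty)$.

\begin{theorem}[Wave estimates]\label{waves}
Suppose that $[z],[z_i]\le1$. Then, for every unit vector $n$,
\begin{gather}
\no{|z|^2}_{n,\infty}+\no z_5\lessapprox1,\qquad
\iint|\nabla(z_1\bar z_2)|\,|z_3z_4|\lessapprox1,\label{w1}\\
\sup_{x_2}\no{\p_2z}_{L^2_{t,x_1}}\lessapprox1.\label{w2}
\end{gather}
If $z_1$ is $\delta$-transversal to a flow $h$ and $\delta$ is small, then
\begin{equation}\label{w3}
\iint|z_1z_2z_3|\,h^{1/2}\lessapprox\no h^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $N^{-3}\le\lambda\lesssim1$ be dyadic. Split the Littlewood--Paley projection as $P_\lambda=P_\lambda^1+P_\lambda^2$, where $|\xi_l|\gtrsim\lambda$ on the support of $P^l_\lambda$. Let $n_l$ be the $l$th coordinate vector, and use squares whose side is a small multiple of $\lambda$. The pairs that contribute to $P^l_\lambda(z_1\bar z_2)$ satisfy $|\xi_Q-\xi_{Q'}|\simeq|(\xi_Q-\xi_{Q'})\cdot n_l|\simeq\lambda$.

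Divide $J$ into $O(1/\lambda)$ intervals on each of which the sources in \eqref{rhoQ} have total size at most one. On such an interval, $|z_{i,Q}|^2\le h_{i,Q}$ for flows with $\sum_Q\no{h_{i,Q}}\lesssim1$. By Lemma \ref{flow}(ii),
\[
\no{z_{1,Q}\,\bar z_{2,Q'}}_{n_l,1}^2\lesssim\lambda^{-1}\no{h_{1,Q}}\no{h_{2,Q'}} .
\]
We sum the norms over the pairs, and then sum the squares over the intervals. This gives
\[
\no{P^l_\lambda(z_1\bar z_2)}_{n_l,1}\lesssim\lambda^{-1}.
\]
Bernstein's inequality in one variable yields $\no{P_\lambda(z_1\bar z_2)}_2\lesssim\lambda^{-1/2}$, and then $\no{P_\lambda(z_1\bar z_2)}_{n,\infty}\lesssim1$. Interpolation with $\no{P_\lambda(z_1\bar z_2)}_\infty\lesssim\lambda^2$ gives a uniform bound in $L^{5/2}$. The frequencies below $N^{-3}$ contribute $O(1)$, by Bernstein's inequality and $|J|\le N^3$.

Summing in $\lambda$ proves the first bound in \eqref{w1}. The second follows by pairing $\no{\nabla P^l_\lambda(z_1\bar z_2)}_{n_l,1}$ with $\no{z_3z_4}_{n_l,\infty}$. For \eqref{w3}, take $n$ parallel to $2\xi_0-c$. Then $\no{z_1h^{1/2}}_{n,1}\lesssim\no h^{1/2}$ by Lemma \ref{flow}(ii), and we pair this with $\no{z_2z_3}_{n,\infty}$.

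Finally, consider the squares with $|\xi_{Q,2}|\simeq\lambda$. By \eqref{rhoQ} and Lemma \ref{flow}(i),(iii), they satisfy $\sum_Q\no{z_Q}^2_{L^2_{t,x_1}}\lesssim\lambda^{-2}$ for every $x_2$. These $z_Q$ are almost orthogonal in $x_1$. So the part of $\p_2z$ with $|\xi_2|\simeq\lambda$ is $O(1)$ in $L^\infty_{x_2}L^2_{t,x_1}$, and \eqref{w2} follows.
\end{proof}

The next estimate is the central one.

\begin{theorem}[Sublinear crossing estimate]\label{key}
For every $\eps>0$ there is $\delta>0$ such that, whenever $z$ and $h$ are $\delta$-transversal,
\[
\iint|z|^2h^{3/4}\lesssim N^\eps\,[z]\,\no h^{3/4}.
\]
\end{theorem}

\begin{proof}
Normalize $[z]=\no h=1$. Rescale so that $d=1$, rotate, and view all densities in the frame moving with velocity $c$. Then $h$ has velocity zero and $z$ has velocity $n=(1,0)$.

Extend $h$ to all times. Extend $\rho=|z|^2$ and the $\rho_Q$ by zero outside $J$, and include the jumps in their sources. Integrals in this proof are over $\R^3$. We have
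\begin{equation}\label{rho}
\p_t\rho+\p_1\rho+\dv j=\sigma,\qquad\no\sigma_1\le C,\qquad\omega_\lambda*|j|\le C\delta\,\omega_\lambda*\rho\quad(\lambda\le\delta).
\end{equation}
We shall choose $K$ large and then $\delta$ small. The constants $C$ are absolute, the constants $C_K$ depend only on $K$, and implicit constants may depend on both $K$ and $\delta$.

\smallskip\noindent\emph{Step 1: Reduction to transversal pairs.}
Put $h_\lambda=\omega_\lambda*h$ and $\cJ_\lambda=\iint\rho\,h_\lambda^{3/4}$. Note that $h_\lambda\le C\lambda^2$ and $|\p_th_\lambda|\le C\delta\lambda h_\lambda$. By \eqref{bern} and Jensen's inequality,
\[
\iint\rho\,h^{3/4}\le C\cJ_\delta,\qquad\iint(\omega_\mu*\rho)\,h_\lambda^{3/4}\le C\cJ_\mu\quad(\mu\le\lambda).
\]
Also $\cJ_\lambda\lesssim1$ for $\lambda\le N^{-2}$. Let $N^{-2}\le\lambda\le\delta$.

Choose an even Schwartz function $\phi\ge0$ with compact spectrum and $\phi(0)>0$. Since $h_\lambda$ varies by a bounded factor at scale $1/\lambda$, we have $\cJ_\lambda\le C\iint(\widehat\phi(D/\lambda)\rho)\,h_\lambda^{3/4}$. Write $\widehat\phi=m_0+m_1+m_2$, where $m_0(\xi)=\widehat\phi(\xi)\psi(K\xi)$, and $|\xi_l|\ge1/(CK)$ on the support of $m_l$ for $l=1,2$.

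The symbol $m_0$ contributes at most $C\cJ_{\lambda/K}$. For $m_1$, factor out $\lambda^{-1}\p_1$ and substitute $\p_1\rho=\sigma-\p_t\rho-\dv j$. After an integration by parts in time, its contribution is at most $C_K(1+\delta\cJ_\lambda)$.

For $m_2$, decompose $z$ into squares of side $\delta\lambda$. Their velocities are $b_Q=n+O(\delta)$. The contributing pairs satisfy
\begin{equation}\label{pairs}
|b_Q-b_{Q'}|\le C\lambda,\qquad|(b_Q-b_{Q'})_2|\ge\lambda/(CK),
\end{equation}
and each square has a bounded number of partners. All sums below run over these pairs. For small $\delta$ we conclude that
\begin{equation}\label{rec1}
\cJ_\lambda\le C\cJ_{\lambda/K}+O(1+\Sigma),\qquad\Sigma=\sum\iint(\rho_Q\rho_{Q'})^{1/2}h_\lambda^{3/4}.
\end{equation}

The sum $\sum_Q\rho_Q\lesssim\omega_{\delta\lambda}*\rho$ is bounded by a flow of velocity $n$, spread $C\delta$ and mass $O(1)$. Since $h_\lambda\lesssim\lambda\Pi_nh_\lambda$, Lemma \ref{flow}(ii) gives $\sum\iint\rho_Qh_\lambda\lesssim\lambda$. By Cauchy--Schwarz,
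\begin{equation}\label{Sigma}
\Sigma^2\lesssim\lambda\Theta,\qquad\Theta=\sum\iint(\rho_Q\,\rho_{Q'}\,h_\lambda)^{1/2}.
\end{equation}

\smallskip\noindent\emph{Step 2: A Loomis--Whitney iteration.}
For each pair put $(f_1,f_2,f_3)=(\rho_Q,\rho_{Q'},h_\lambda)$. Introduce coordinates $y\in\R^3$ by
\[
(t,x)=y_1(1,b_Q)+y_2(1,b_{Q'})+y_3(\lambda,0,0).
\]
By \eqref{pairs}, a spatial vector of length $\lambda$ has $y$-coordinates of size at most $CK$. Hence
\[
\p_{y_i}f_i+\dv_yj_i=\sigma_i,\qquad|j_i|\le CK\delta f_i,\qquad\sigma_3=0 .
\]
Let $f^R$ be the convolution of $f$ in $y$ with the probability density $cR^{-3}\jp{y/R}^{-20}$. Put $\Theta_R=\sum\iint(f_1^Rf_2^Rf_3^R)^{1/2}dx\,dt$. We show in Step 3 that
\begin{equation}\label{claim}
\sum\iint(f_1^R+f_2^R)\,f_3^R\lesssim(\lambda R)^{-1}.
\end{equation}

We have $|\p_{y_i}f_i^R|\le CK\delta R^{-1}f_i^R+|\sigma_i|^R$. Tile the $y$-space by cubes $B$ of side $KR$. Let $\bar f_i$ be the average of $f_i^R$ in the variable $y_i$ across $B$. If $K^2\delta\le1$, Gronwall's inequality gives $f_i^R\le C\bar f_i+C_KR|\sigma_i|^R$ on $B$. According to which term on the right is larger, we find
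\[
(f_1^Rf_2^Rf_3^R)^{1/2}\le C(\bar f_1\bar f_2\bar f_3)^{1/2}+C_K\big(R|\sigma_1|^Rf_2^Rf_3^R\big)^{1/2}+C_K\big(R|\sigma_2|^Rf_1^Rf_3^R\big)^{1/2}.
\]
By the Loomis--Whitney inequality,
\[
\operatorname{avg}_B\prod_i\bar f_i^{\,1/2}\le\prod_i(\operatorname{avg}_Bf_i^R)^{1/2}\le C\inf_B\prod_i(f_i^{KR})^{1/2}.
\]
By Cauchy--Schwarz, \eqref{rhoQ} and \eqref{claim}, the other two terms contribute $O((R/\lambda)^{1/2}(\lambda R)^{-1/2})$ in total. Thus
\[
\Theta_R\le C\Theta_{KR}+O(\lambda^{-1}).
\]

For $i=1,2$ we have $\sum(\no{f_i}_1+\no{\nabla_{t,x}f_i}_1)\lesssim N^3$, and hence $\sum\no{f_i-f_i^R}_1\lesssim RN^3$. Also $f_3\simeq f_3^R\lesssim1$ for $R\le1$. It follows that $\Theta\lesssim\Theta_R+1$ for $R=N^{-6}$. At the other end, \eqref{claim} gives $\Theta_R\lesssim(N^3/\lambda R)^{1/2}\le\lambda^{-1}$ for $R\ge N^3$. Iterating, we obtain
\[
\Theta\lesssim\lambda^{-1}N^{C/\log K}.
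\]
Insert this in \eqref{Sigma} and iterate \eqref{rec1}. This gives $\cJ_\delta\lesssim N^{C/\log K}$, which proves the theorem if $K$ is large.

\smallskip\noindent\emph{Step 3: Proof of \eqref{claim}.}
Let $H=\Pi_nh_\lambda$ and $\Psi(t,x_1)=\int_{-\infty}^{x_1}H$. Then $|\p_t\Psi|\le\delta H$, so $\Psi$ increases at rate at least $H/2$ in the $y_1$ direction. The oscillation of $\Psi$ within distance $R'$ of $(t,x_1)$ is at most $\int_{|x'-x_1|\le2R'}H(t,x')\,dx'$. Integrating first in $y_1$ in the definition of $f_3^R$, we therefore get
\[
\Pi_nf_3^R(t,x_1)\lesssim\sum_{l\ge0}2^{-18l}R^{-1}\int_{|x'-x_1|\le C2^lR}H(t,x')\,dx'\lesssim\Pi_n(\omega_{1/R}*h_\lambda)(t,x_1).
\]
The flow on the right does not depend on the pair. Moreover, $f_3^R$ varies by a bounded factor at spatial scale $\lambda R$, so $f_3^R\lesssim(\lambda R)^{-1}\Pi_nf_3^R$. Since $\iint f_i^Rf_3^R\lesssim\iint f_if_3^R$, Lemma \ref{flow}(ii) gives \eqref{claim}.
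\end{proof}

It remains to estimate $[z]$ from the equation for $z$. A real potential enters only through its gradient.

\begin{lemma}[Forced waves]\label{source}
Let $z$ be a wave with $\cL z=Vz+f+m(D_{t,x})(G\,\delta'_{x_2=0})$, where $V$ is real, $m\in C_c^\infty(\R^3)$ and $G\in L^2(\R^2)$. Put
\[
B=\sup_{x_2}\big(\no{\p_2z}_{L^2_{t,x_1}}+\jp{x_2}^{-1}\no z_{L^2_{t,x_1}}\big).
\]
Then
\[
[z]\lesssim\sup_t\no z_2^2+\log N\,\sup_y\iint|\nabla V(t,x+y)|\,|z|^2+\sup_{\lambda\le1}\iint|f|\,z_\lambda^*+B\no G_2 .
\]
\end{lemma}

\begin{proof}
Let $\lambda\le1$. Larger $\lambda$ are treated like $\lambda=1$, after inserting a cutoff to the spectrum of $z$. Only $O(\lambda^{-2})$ squares contribute. Hence \eqref{bessel} gives
\[
\sum_Q\int|z_Q||f_Q|\lesssim\int|f|\sum_Q\omega_\lambda*|z_Q|\lesssim\lambda^{-1}\int|f|\,z^*_\lambda .
\]

Next, split $V$ into $P_{\le\lambda}V$ and the pieces $P_\mu V$ with $\lambda<\mu\lesssim1$. Higher frequencies do not contribute. For $P_\mu V$, decompose $z$ into squares of side $\mu$. Each resulting product meets $O(\mu^2/\lambda^2)$ squares $Q$. The preceding argument and Cauchy--Schwarz give the bound
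\[
\frac\mu\lambda\int|P_\mu V|\,z_\mu^*z_\lambda^*\lesssim\lambda^{-1}\int(\omega_\mu*|\nabla V|)\big((z_\mu^*)^2+(z_\lambda^*)^2\big).
\]
For $P_{\le\lambda}V$ we may subtract its value at $x$, since $V$ is real. Its increment over a vector $y$ is $O(|y|\jp{\lambda y}^{10}\,\omega_\lambda*|\nabla V|(x))$. So \eqref{bessel} gives the same bound with $\mu=\lambda$.

Finally, let $b$ be the boundary term and let $a_Q=\lambda+|\xi_{Q,2}|$. By \eqref{bessel}, $\sum a_Q^2|z_Q|^2\lesssim\omega_\lambda*(|\p_2z|^2+\lambda^2|z|^2)$. The tangential Fourier transform of $b_Q$ is $O(\lambda a_Q\jp{\lambda x_2}^{-10}|\widehat G|)$ and is supported in $|\xi_1-\xi_{Q,1}|\le\lambda$. Therefore
\[
\sum_Qa_Q^2\no{z_Q}_{L^2_{t,x_1}}^2\lesssim\jp{\lambda x_2}^2B^2,\qquad
\sum_Qa_Q^{-2}\no{b_Q}_{L^2_{t,x_1}}^2\lesssim\lambda\jp{\lambda x_2}^{-20}\no G_2^2 .
\]
Thus $\sum_Q\iint|z_Q||b_Q|\lesssim\lambda^{-1/2}B\no G_2$.
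\end{proof}

\section{The A Priori Bound: Proof of Theorem \ref{apriori}}

After lowering $s$ and $\theta$, we may assume that $\theta<1$, $2s+1\le4\theta$, $s\le1-\frac1p$, and $s<\frac12$ if $p=3$. Set
\[
\gamma=\min\{s-s_c,\ \theta-\theta_p,\ k/10\},\qquad\eps=\gamma/100,\qquad s_1=s_c+\gamma/8 .
\]
Fix a small $\delta$ for which Theorem \ref{key} and \eqref{w3} hold. Transversality will always refer to this $\delta$.

Functions on $\Omega$ are extended to be odd in $x_2$. In pointwise expressions, derivatives are taken away from $x_2=0$. The equation is invariant under the rescaling $\cR_Lf=L^{-k}f(t/L^2,x/L)$. For dyadic $L\ge4$ define
\begin{gather*}
I_L=[-1+L^{-1},\,T+1-L^{-1}],\qquad v^L=S_L(1_{I_{2L}}u),\qquad u^L=v^{2L}-v^L,\\
e_L(v)=|\nabla_{t,x}v|^2+|v|^{p+1}+L^{-2\theta_p-\gamma}|v|^2 .
\end{gather*}
We call $L$ \emph{good} if the following hold on the time interval $L^2I_L$:
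\begin{gather}
\sup_t\int e_L(\cR_Lv^L)\,dx\le L^{-\gamma},\qquad\sup_t\no{\cR_Lu^L}_{H^1(\Omega)}\le L^{-\gamma/4},\label{g1}\\
\iint|\cR_Lu^L|^2h^{3/4}\le L^{-\gamma/2},\qquad\iint|\cR_Lu^L|^ph^{1/2}\le L^{-\gamma}.\label{g2}
\end{gather}
Here \eqref{g2} is required for every flow $h$ of velocity zero, spread $\delta/4$ and mass one.

\begin{proposition}[Descent in frequency]\label{descent}
There is $N_0=N_0(p,s,\theta,T,D)$ with the following property. If $N\ge N_0$ and every $L\ge2N$ is good, then $N$ is good.
\end{proposition}

We first deduce the theorem. By Jensen's inequality and $\omega*h\lesssim\no h$,
\begin{equation}\label{triv}
\iint(\omega*|f|)^2h^\alpha\lesssim\no f_{L^2_{t,x}}^2\no h^\alpha,\qquad0<\alpha\le1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{apriori}]
Since $u$ is regular, on $I_L$ we have $\no{u^L}_2=O(L^{-2})$ and $\no{v^L}_{H^2}+\no{\p_tv^L}_2=O(1)$, with constants depending on $u$. Hence $\no{\cR_Lu^L}_{H^1}=O(L^{-1-k})$, and \eqref{g1} holds for large $L$. Since $\cR_Lu^L$ has bounded frequency in $x_1$, we have $|\cR_Lu^L|\lesssim\omega*(|\cR_Lu^L|+|\p_2\cR_Lu^L|)$. So \eqref{triv} bounds both integrals in \eqref{g2} by $O(L^{-2k})$.

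Thus all sufficiently large $L$ are good. By Proposition \ref{descent}, all $L\ge N_0$ are good. Now $u=v^L+\sum_{L'\ge L}u^{L'}$ on $I_L$. If all $L'\ge L$ are good, then \eqref{g1} gives
\begin{equation}\label{Hs1}
\sup_{I_L}\no u_{H^{s_1}}\lesssim L+\sum_{L'\ge L}(L')^{s_1-s_c-\gamma/4}\lesssim L .
\end{equation}
Take $L=N_0$.
\end{proof}

The rest of this section proves Proposition \ref{descent}. Constants no longer depend on $u$. They may depend on symbols and auxiliary parameters, all of which are chosen independently of $N$.

\head{Rescaling.}
Put
\[
U=\cR_N(1_{I_{2N}}u),\quad G=\cR_Ng,\quad\eta=N^{-\gamma},\quad Y=\eta^{9/8},\quad\Lambda=N^{\theta_p},\quad\nu=\eta\Lambda^{-2}.
\]
For fixed $\mu>0$ and $\pi\in C_c^\infty(\R^2\setminus0)$ we have
\begin{equation}\label{G}
\begin{gathered}
\no G_2\lesssim\Lambda^{3/2},\qquad\no{\p_tS_\mu G}_2\lesssim\Lambda^{-1/2}\eta,\qquad\no{\pi G}_2\lesssim\eta,\\
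\no{\p_1S_\mu G}_2^2+\no{S_\mu G}_{p+1}^{p+1}\lesssim\Lambda\eta .
\end{gathered}
\end{equation}
Indeed, $\cR_N$ multiplies $L^2(\R^2)$ norms by $N^{3/2-k}=\Lambda^{3/2}$. The second bound gains a factor $N^{-2\theta}$, and the third gains $N^{-s-1/2}$ by \eqref{par}. Again by \eqref{par}, the part of $G$ at parabolic frequency $\lambda\ge1/N$ is $O(\lambda^{k-3/2})$ in $L^2$. Bernstein's inequality then shows that the last expression is $\lessapprox1+N^{1-2k}$.

Let $W=\jp t^{-M}\jp x^{-M}$, and write $\widetilde f=W^{1/2}*|f|$. Such averages vary by a bounded factor at unit scale in space and time.

\head{Conventions on the time interval.}
We work in the $N/4$-neighborhood $\mathcal I$ of $N^2I_N$. It lies at distance $N/4$ from the endpoints of $N^2I_{2N}$. The bound \eqref{Hs1} holds for all $L\ge2N$, so Lemma \ref{crude} applies on $I_L$ with exponent $s_1$ and $A\simeq L$. This has two consequences.

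First, the sharp time cutoffs are harmless on $\mathcal I$. For $L\ge N$, the functions $S_{L/N}U$ and $\cR_Nv^L$ differ there by $O(L^{-\infty})$ in $H^2(\Omega)$, and so do their time derivatives. After applying any multiplier used below, we may use the equation
\begin{equation}\label{Ueq}
\cL U=F(U)+2G\,\delta'_{x_2=0}
\end{equation}
with an error $O(N^{-\infty})$.

Second, we estimate convolutions as averages of translates. The functions involved are $O(N^C)$ on the whole time axis, by Lemma \ref{crude}(i),(ii). So time translations longer than $\sqrt N$ contribute $O(N^{-100})$, provided $M$ is fixed large enough. Shorter translations are allowed for by shrinking $\mathcal I$ by $\sqrt N$. This happens a bounded number of times, so $\mathcal I$ always contains $N^2I_N$. We omit these errors from now on.

\head{Induction on the length of the interval.}
A \emph{wave symbol} is a function $m\in C_c^\infty(\R^3)$ supported, for some $\zeta_0\ne0$, in the set
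\[
\big|\tau+|\xi|^2\big|<|\tau|/100,\qquad|\zeta-\zeta_0|<|\zeta_0|/10 .
\]
Note that $\tau<0$ on this set. For every fixed dyadic $\mu>0$ and every wave symbol $m$,
\begin{equation}\label{fixed}
\sup_t\int e_N(S_\mu U)\,dx\lesssim\eta,\qquad\sup_t\no{m(D)U}_2^2\lesssim\eta .
\end{equation}
The first bound is \eqref{g1} if $\mu\ge2$, and follows from $S_\mu=S_\mu S_2$ otherwise. For the second, write $m(D)U=(m/i\tau)(D)\,\p_tS_\mu U$ with $\mu$ large.

For $\ell\ge1$, let $P(\ell,X)$ be the statement that the following hold on every interval $J\subset\mathcal I$ of length at most $\ell$. The constant $C_0$ depends only on $p$ and $M$.
\begin{enumerate}
\item[(a)] For every dyadic $\mu>0$, $e_N(S_\mu U)$ is bounded by a flow of velocity zero, spread $C_0\mu$ and mass $O_\mu(X)$.
\item[(b)] For every wave symbol $m$, $[m(D)U]\lesssim_mX$.
\item[(c)] For every $\pi\in C_c^\infty(\R^2\setminus0)$, $\no{\widetilde{\pi F(U)}}_2^2\lesssim_\pi X$.
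\end{enumerate}
By subadditivity, $P(\ell,\eta)$ implies $P(N^\eps\ell,N^\eps\eta)$. We shall prove
\begin{equation}\label{goal}
P(1,\eta),\qquad\text{and}\qquad P(\ell,N^\eps\eta)\ \Longrightarrow\ P(\ell,\eta).
\end{equation}
After at most $3/\eps$ steps this covers all of $\mathcal I$. Each conclusion uses only finitely many symbols from the previous step, so the constants stay bounded.

Below, $\eta\le X\le N^\eps\eta$ and $|J|\ge1$. Note that $N^{2\eps}X^{5/4}\le Y$.

\head{Very high frequencies.}
These are controlled by \eqref{g2}.

\begin{lemma}\label{top}
Assume the part of \textup{(a)} that concerns $|S_\mu U|^{p+1}$. Let $\pi\in C_c^\infty(\R^2)$ and $R\ge1$. If the dyadic constant $\mu_2$ is large enough and $U'=S_{\mu_2}U$, then $\mathcal T=\pi(F(U)-F(U'))$ satisfies
\[
\iint|\mathcal T|\,h^{1/2}\lesssim X^{3/4}\no h^{1/2},\qquad\no{\widetilde{\mathcal T}}_2\lesssim X^{3/4},
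\]
for every flow $h$ of velocity zero and spread $R$.
\end{lemma}

\begin{proof}
Let $\no h=1$, and put $U_\mu=(S_{2\mu}-S_\mu)U$ for $\mu\ge2$. Let $h'$ be any flow of velocity zero, spread $\delta\mu/4$ and mass one. Rescaling \eqref{g2} and using $k\le1$, we get
\begin{equation}\label{hi}
\iint|U_\mu|^2(h')^{3/4}\lesssim\mu^{-1/2}\eta^{1/2},\qquad\iint|U_\mu|^p(h')^{1/2}\lesssim\mu^{-\gamma}\eta .
\end{equation}
Choose $\mu_1\ge4R/\delta$ and expand $U=S_{\mu_1}U+\sum_{\mu\ge\mu_1}U_\mu$. The series converges absolutely in $L^{p+1}$ by Lemma \ref{crude}(ii).

Every term of $F(U)-F(U')$ has a factor $U_\mu$ with $\mu\ge\mu_2$. For large $\mu_2$, it is annihilated by $\pi$ unless it has a second factor with $\mu\ge\mu_2/8p$. Let $B_1$ and $B_2$ be the sums of $|U_\mu|$ over $\mu\ge\mu_1$ and $\mu\ge\mu_2/8p$. The remaining terms add up to
\[
O\big(B_1^p+B_2^2\,|S_{\mu_1}U|^{p-2}\big).
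\]
By \eqref{hi} and Minkowski's inequality, $B_1^p$ contributes $O(\eta)$.

Let $h_1$ be the flow that bounds $|S_{\mu_1}U|^{p+1}$. Since $S_{\mu_1}U$ is bounded, by \eqref{fixed} and \eqref{pt0} below,
\[
|S_{\mu_1}U|^{p-2}h^{1/2}\lesssim h_1^{1/4}h^{1/2}\le X^{1/4}(h+h_1/X)^{3/4}.
\]
For large $\mu_2$, the last flow is slow enough for \eqref{hi} to apply to every term of $B_2$. This contributes $O(X^{1/4}\eta^{1/2})$ and proves the first bound. The second follows by duality, because $\sup_t\widetilde\varphi^{\,2}$ is a time-independent flow of mass $O(\no\varphi_2^2)$.
\end{proof}

\head{Unit intervals.}
If $\varphi$ has bounded tangential spectrum, then
\begin{equation}\label{pt0}
|\varphi|\lesssim W*(|\varphi|+|\p_2\varphi|),\qquad W*|\nabla_{t,x_1}\varphi|^2\lesssim W*|\varphi|^2 .
\end{equation}
In proving (a) we may take $\mu=1$. Indeed, all the bounds in use are preserved up to constants by a fixed rescaling, and undoing it multiplies the spread by $\mu$. Put
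\[
S=S_1,\qquad v=SU,\qquad f=SF(U)-F(v),\qquad e_0=\tfrac12|\nabla v|^2+\tfrac1{p+1}|v|^{p+1}+\tfrac\nu2|v|^2 .
\]
Then $\cL v=F(v)+f$ for $x_2\ne0$. We apply \eqref{pt0} to $v$ and its first derivatives, using this equation for $\p_2^2v$. With \eqref{fixed}, this gives
\begin{equation}\label{pt}
|v|^{p+1}\lesssim W*e_0\lesssim\eta,\qquad e_N(v)\lesssim W*(e_0+|v_t|^2)+\widetilde f^{\,2}.
\end{equation}

Let $|J|=1$. Then $\sup_{t\in J}W*e_0$ is a time-independent flow of mass $O(\eta)$, so Lemma \ref{top} applies with $X=\eta$. Also $\no{F(S_\mu U)}_2^2\lesssim\eta$. Hence $\widetilde f$ and $\widetilde{\pi F(U)}$ are $O(\eta^{1/2})$ in $L^2$, and therefore in $L^\infty$. This proves (c). By \eqref{pt} it also proves (a), together with the pointwise bound $e_N(S_\mu U)\lesssim\eta$. For $z=m(D)U$ we have
\[
\sum_Q\iint|z_Q||\cL z_Q|\lesssim\no z_2\no{\cL z}_2\lesssim\eta,
\]
which gives (b). Thus $P(1,\eta)$ holds.

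\head{Decomposition into simpler pieces.}
From now on assume $P(\ell,X)$ with $X=N^\eps\eta$. Let $r$ be a small dyadic constant, and put $a=S_rU$. Write $U'-a=\sum_j\pi_jU$, where the $\pi_j\in C_c^\infty(\R^2\setminus0)$ have supports of diameter at most $r^3$.

Choose $\beta\in C_c^\infty(-\frac1{100},\frac1{100})$ equal to $1$ near zero. A partition of unity in $\xi_2$ splits $\pi_j(\zeta)\,\beta((\tau+|\xi|^2)/\tau)$ into wave symbols with supports of diameter $O(r^3)$. We obtain a finite decomposition
\begin{equation}\label{dec}
U'=a+Z+\sum_jE_j,\qquad Z=\sum_lZ_l,
\end{equation}
where the $Z_l$ are waves with $[Z_l]\lesssim X$. We call the $E_j$ \emph{remainders}.

Each $E_j$ is obtained from the right side of \eqref{Ueq} by the smooth multiplier
\[
-\frac{\pi_j(\zeta)(1-\beta)}{\tau+|\xi|^2}=-\frac{\pi_j(\zeta)}{1+\xi_2^2}+O(\jp{\xi_2}^{-4}).
\]
Away from $x_2=0$, its kernel and the first two derivatives of the kernel are bounded and decay rapidly. Hence, if $\pi=1$ on the support of $\pi_j$,
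\begin{equation}\label{rem}
|E_j|+|\nabla_{t,x}E_j|\lesssim W^{1/2}*\big(|\pi F(U)|+|\pi G|\,\delta_{x_2=0}\big).
\end{equation}
By (c) and \eqref{G}, the right side is $O(X^{1/2})$ in $L^2\cap L^\infty$. For the same reason $\no{\cL Z_l}_2\lesssim X^{1/2}$.

The waves satisfy
\begin{equation}\label{grad}
\iint|\nabla_{t,x}(Z_1\bar Z_2)|\,|Z_3Z_4|\lessapprox X^2 .
\end{equation}
For spatial derivatives this is \eqref{w1}. For the time derivative use
\[
\p_t(Z_1\bar Z_2)=i\dv(\bar Z_2\nabla Z_1-Z_1\nabla\bar Z_2)-i(\bar Z_2\,\cL Z_1-Z_1\overline{\cL Z_2}).
\]
Here $\nabla Z_l$ is again given by wave symbols, and $\no{Z_l}_6\lessapprox X^{1/2}$ by \eqref{w1} and Bernstein's inequality.

A \emph{piece} is $a$, a first derivative $\p a$, a wave or a remainder. We allow translations and complex conjugation. For waves and remainders we also allow applying $S$ and one derivative. All pieces are $O(X^{1/(p+1)})$ pointwise. To each piece we attach a point $\zeta_i$ of its tangential spectrum, taking $\zeta_i=0$ for $a$ and $\p a$.

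Fix $c_0>0$. A piece is \emph{fast} if $|\zeta_i|\ge c_0/2p$. A product of $p+1$ pieces is \emph{balanced} if, for some choice of signs,
\[
\max_i|\zeta_i|\ge c_0,\qquad\Big|\sum_i\pm\zeta_i\Big|\le\tfrac12\max_i|\zeta_i| .
\]
Such a product has two fast factors. We call a product \emph{exceptional} if it consists of two waves and $p-1$ copies of $a$, or if $p=3$ and it consists of four waves.

\begin{lemma}[Products of pieces]\label{prod}
Let $r$ be small enough in terms of $c_0$. Consider products with at most one factor $\p a$.
\begin{enumerate}
\item[(i)] A product of $p$ pieces with a fast factor has squared $L^2$ norm $\lessapprox N^\eps X^{7/4}$.
\item[(ii)] A balanced product that is not exceptional has $L^1$ norm $O(Y)$.
\item[(iii)] Every balanced product has $L^1$ norm $O(N^{2/3}Y)$.
\end{enumerate}
Here, and for $Z_3,Z_4$ in \eqref{grad}, a wave $z$ may be replaced by $z^*_\lambda$.
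\end{lemma}

\begin{proof}
Let $h$ be the sum of the flows given by (a) for the translates of $a$ that occur. Its spread is $C_0r$. Let $\cZ$ be the sum of the moduli of the waves in the product. A fast piece is either a remainder or a wave with $|\xi|\ge c_1$, where $c_1>0$ depends on $c_0$. A fast wave $z$ is transversal to $h$ if $r$ is small. So Theorem \ref{key} and \eqref{w1} give
\begin{equation}\label{basic}
\iint|z|^2\big(h^{3/4}+\cZ^3\big)\lessapprox N^\eps X^{7/4}.
\end{equation}

(i) If there is a remainder, put it in $L^2$ and the other factors in $L^\infty$. This gives $O(X^2)$. Otherwise there is a fast wave. The square of the product of the other factors is $O(h^{3/4}+\cZ^3)$, and \eqref{basic} applies.

(ii) If there is a remainder, the other factors still include a fast one. Then (i) gives the bound $\lessapprox N^\eps X^{11/8}$. So suppose there is no remainder, and let $z_1,z_2$ be fast waves. The other factors are not all equal to $a$.

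If $p\ge5$, then $|\p a|+|a|^{p-2}\lesssim\min(h,1)^{1/2}$. The product of the other factors is thus at most
\[
(|\p a|+\cZ)(|a|+\cZ)^{p-2}\lesssim h^{3/4}+\cZ^3,
\]
and \eqref{basic} applies.

If $p=3$, the other two factors are $a\,\p a$, $z_3\,\p a$ or $z_3\,a$, where $z_3$ is a wave. The first case follows from \eqref{basic} and the second from \eqref{w3}. In the third case,
\begin{equation}\label{three}
|z_1z_2z_3a|\lesssim(|z_1|^2+|z_2|^2)\big(|z_3|^{3/2}+h^{3/4}\big).
\end{equation}
Choose $c_2\ll\delta\min(c_0,c_1)$ and $r\ll\delta c_2$. If the spatial frequency of $z_3$ is at most $c_2$, then $|z_3|^2$ is bounded by a flow of velocity zero and spread $O(c_2)$. Theorem \ref{key} then applies to \eqref{three}.

Otherwise all three waves are transversal to $h$. Their spatial frequencies cannot all lie within $2c_2$ of each other. For then $\zeta_2$ and $\zeta_3$ would lie within $|\zeta_1|/10$ of $\pm\zeta_1$, and the product would not be balanced. Hence one frequency is at distance at least $c_2$ from both of the others. Call that wave $z_3$. The flow that bounds $|z_3|^2$ is transversal to $z_1$ and $z_2$, and Theorem \ref{key} again applies to \eqref{three}.

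(iii) Only the exceptional products remain. We have $|a|^{p-1}\lesssim h^{1/2}$ and $\iint|z|^2\lesssim N^2X$. Now use
\[
\iint|z|^2h^{1/2}\le\Big(\iint|z|^2h^{3/4}\Big)^{\frac23}\Big(\iint|z|^2\Big)^{\frac13},\qquad
\iint|z|^4\le\Big(\iint|z|^5\Big)^{\frac23}\Big(\iint|z|^2\Big)^{\frac13}.
\]

Finally, every property of $|z|^2$ used here is preserved by averaging over spatial translations. This proves the last statement.
\end{proof}

We now prove the implication in \eqref{goal}. In each part we choose $c_0$ first, then $\mu_2$ from Lemma \ref{top}, and then $r$.

\head{Proof of (c).}
Expand $F(U')$ by \eqref{dec}. If $c_0$ is small, every product that is not annihilated by $\pi$ has a fast factor. Lemmas \ref{top} and \ref{prod}(i) give $\no{\widetilde{\pi F(U)}}_2^2\lesssim Y$.

\head{Proof of (b).}
Let $z=m(D)U$ and $c_0=|\zeta_0|/2$. Choose $\beta$ so that $\beta((\tau+|\xi|^2)/\tau)=1$ on the support of $m$. Then $z=m(D)Z$ is the sum of the waves $m(D)Z_l$, which we also count as pieces.

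Every product in $F(U')$ that is not annihilated by $m(D)$ forms a balanced product with each $m(D)Z_l$. The terms that form exceptional products add up to
\[
VZ+\tfrac{p-1}2|a|^{p-3}a^2\bar Z,\qquad\text{where}\quad V=\tfrac{p+1}2|a|^{p-1}+1_{\{p=3\}}|Z|^2 .
\]
The term with $\bar Z$ has spectrum in $\tau\ge-Cr$, so $m(D)$ annihilates it. Hence
\[
\cL z=Vz+f_1+2m(D)(\pi G\,\delta'_{x_2=0}),
\]
where $\pi=1$ on the support of $m$. The function $f_1$ consists of $m(D)\mathcal T$, of $m(D)$ applied to the non-exceptional products, and of $[m(D),V]Z$.

Although $a$ jumps at $x_2=0$, the function $|a|^{p-1}$ does not. So the commutator is bounded by an average of products of translates of $|\nabla_{t,x}V|$ and $|Z_l|$. In its part involving $a$, only the $Z_l$ with tangential frequency within $O(r)$ of the support of $m$ occur. That part therefore gives balanced products with a factor $\p a$. By Lemma \ref{top}, Lemma \ref{prod}(ii) and \eqref{grad},
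\[
\iint|f_1|\,z_\lambda^*+\sup_y\iint|\nabla V(t,x+y)|\,|z|^2\lesssim Y .
\]

For the boundary term, write $z=m(D)z'$ with $z'=m'(D)U$, where $m'$ is a wave symbol that is even in $\xi_2$. Then $z'$ is odd in $x_2$. By \eqref{w2}, $\no{z'}_{L^2_{t,x_1}}\lessapprox|x_2|X^{1/2}$. Thus $B\lessapprox X^{1/2}$ in Lemma \ref{source}. That lemma, with \eqref{G} and \eqref{fixed}, gives $[z]\lesssim\eta+Y\log N\lesssim\eta$.

\head{Proof of (a).}
Choose $c_0$ so that $\chi=1$ for $|\zeta|\le2pc_0$. Let $\Phi$ be convolution in $(t,x_1)$ with a nonnegative Schwartz function that has integral one, is positive at the origin, and has spectrum in $|\zeta|\le c_0/4$.

\smallskip\noindent\emph{Interior errors.}
We claim that, for $\p=\p_t$ and $\p=\p_2$,
\begin{equation}\label{err}
\no{\widetilde f}_2^2+\no{\Phi\re(f\,\p\bar v)}_1+\nu\no{\Phi(f\bar v)}_1\lesssim Y .
\end{equation}
The part $S(F(U)-F(U'))$ of $f$ is covered by Lemma \ref{top}, because $|\p v|^2+\nu^2|v|^2\le e_N(v)$. The rest of $f$ is a sum of terms
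\[
S(\varphi_1\cdots\varphi_p)-S\varphi_1\cdots S\varphi_p,
\]
where the $\varphi_i$ are pieces. Such a term vanishes unless some $|\zeta_i|\ge c_0$. So Lemma \ref{prod}(i) gives the first bound.

Now expand the last factor $\p\bar v$ or $\bar v$ as well. Only balanced products survive $\Phi$. The third bound follows from Lemma \ref{prod}(iii), since $\nu N^{2/3}\le1$.

For the second bound, only the exceptional products need attention. If such a product has $p-1$ factors $a$, with product $A$, the term above is a commutator $[S,A]\varphi$ with a wave $\varphi$. The commutator puts a derivative on one factor $a$, and Lemma \ref{prod}(ii) applies. If $p=3$, the products of four waves add up to
\[
\re\Big(\big(S(|Z|^2Z)-|SZ|^2SZ\big)\,\p\overline{SZ}\Big)=\re\big([S,|Z|^2]Z\;\p\overline{SZ}\big)+\tfrac12\big(|Z|^2-|SZ|^2\big)\,\p|SZ|^2 .
\]
Both terms are bounded by \eqref{grad}. This proves \eqref{err}.

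\smallskip\noindent\emph{Boundary errors.}
As in \cite{sb,bsz,rsz}, we control the normal derivative by the momentum identity
\[
\frac d{dt}\int_\Omega\im(\bar v\,\p_2v)=\int_{x_2=0}\Big(|\p_2v|^2-|\p_1v|^2-\tfrac2{p+1}|v|^{p+1}-\im(\bar vv_t)\Big)dx_1+2\int_\Omega\re(f\,\p_2\bar v).
\]
By \eqref{fixed}, the momentum is $O(\Lambda\eta^{1/2})$. The boundary value of $v$ is $SG$. Apply $\Phi$ and integrate over $J$. Then \eqref{G} and \eqref{err} give
\[
\int_J\int_{x_2=0}|\p_2v|^2\lesssim\Lambda\eta^{1/2}.
\]
Hence the measure $\mathfrak b=(|v_t|+\nu|v|)\,|\p_2v|\,\delta_{x_2=0}$ satisfies
\begin{equation}\label{bdry}
\no{\mathfrak b}_1\lesssim\big(\Lambda^{-1/2}\eta+\nu\Lambda^{3/2}\big)\Lambda^{1/2}\eta^{1/4}\lesssim\eta^{5/4}\le Y .
\end{equation}
It is this estimate that dictates the value of $\theta_p$.

\smallskip\noindent\emph{The energy flow.}
Multiplying $\cL v=F(v)+f$ by $\bar v_t$ and by $\bar v$, we obtain the following identities on the whole plane:
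\begin{align}
\p_te_0+\dv j&=-\re(f\bar v_t)+\nu\im(f\bar v)+O(\mathfrak b),\label{en}\\
|v_t|^2&=\im\big(\nabla v\cdot\nabla\bar v_t+F(v)\bar v_t+f\bar v_t-\dv(\bar v_t\nabla v)\big)+O(\mathfrak b),\label{vt}
\end{align}
where $j=-\re(\bar v_t\nabla v)+\nu\im(\bar v\nabla v)$. Define
\[
h_0=W*\Phi e_0\simeq W*e_0,\qquad\sigma_0=\widetilde f^{\,2}+W*\mathfrak b,\qquad h_1=h_0+\sigma_0 .
\]
By \eqref{pt0}, $W*|\nabla v_t|^2\lesssim h_0$. Also, for space-time points $y,y'$,
\[
|v_t(y')|^2\lesssim\big(W*|v_t|^2+h_0\big)(y)\big/W(y-y').
\]
Consequently $W*(|f||v_t|)\lesssim\widetilde f\,(W*|v_t|^2+h_0)^{1/2}$.

Convolve \eqref{vt} with $W$. Using $|v|\le1$, $|\nabla W|\lesssim W$ and Cauchy--Schwarz, we find $W*|v_t|^2\le Ch_1$. Therefore
\[
|W*\Phi j|\le C_0h_1,
\]
where $C_0$ depends only on $p$ and $M$. By \eqref{pt}, we also have $e_N(v)\lesssim h_1$.

Now apply $W*\Phi$ to \eqref{en}. Since $|\p_t\sigma_0|\lesssim\sigma_0$, the bounds \eqref{err} and \eqref{bdry} give
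\begin{equation}\label{h1}
\no{\p_th_1+\dv(W*\Phi j)}_1\lesssim Y,\qquad\sup_t\no{\sigma_0(t)}_1\lesssim Y .
\end{equation}
By \eqref{fixed}, $\no{h_0(t)}_1\lesssim\eta$. So Lemma \ref{flow}(i) gives (a) with mass $O(\eta)$. This completes the proof of \eqref{goal}.

\begin{proof}[Proof of Proposition \ref{descent}]
By \eqref{goal}, properties (a)--(c) hold with $X=\eta$ on $J=N^2I_N$, and so does \eqref{h1}.

By Proposition \ref{local}, $\no{u(t)}_{H^s}\lesssim1$ on a fixed neighborhood of $t=0$. Apply Lemma \ref{crude}(iii) there and rescale. This gives
\[
\no{h_0(0)}_1\lesssim N^{-2(s-s_c)}+\nu N^{2-2k}\lesssim\eta^2 .
\]
By \eqref{h1}, $\int e_N(v)\,dx\lesssim\no{h_1(t)}_1\lesssim Y$ for all $t\in J$. Also, $\cR_Nu^N=(S_2-S_1)U$ is $O(\eta^{1/2})$ in $H^1(\Omega)$, by \eqref{fixed}. So \eqref{g1} holds for $L=N$ if $N_0$ is large.

Decompose $(S_2-S_1)U$ into waves and remainders as in \eqref{dec}. The waves have $|\xi|\ge\frac14$, so they are transversal to the flows $h$ in \eqref{g2}. Apply Theorem \ref{key} and \eqref{w3} to the waves, and \eqref{rem} and \eqref{triv} to the remainders. All of them are $O(\eta^{1/2})$ pointwise, so
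\[
\iint|\cR_Nu^N|^2h^{3/4}\lesssim N^\eps\eta,\qquad\iint|\cR_Nu^N|^ph^{1/2}\lessapprox\eta^{3/2}.
\]
Thus \eqref{g2} holds as well if $N_0$ is large.
\end{proof}

\section{Global Well-Posedness on the Half-Plane: Proof of Theorem \ref{main}}

\head{Regular approximations.}
Fix $s'\ne\frac12$ with $s_c<s'<\min(s,1)$. Choose $g_n\in C_c^\infty((-2,T+2)\times\R)$ converging to $g$ in $B^{s,\theta}$, and let $w_n$ be the corresponding linear solutions. By the compatibility condition, $u_0-w(0)\in H^{s'}_D$. Choose $y_n\in C_c^\infty(\Omega)$ converging to it in $H^{s'}$.

By \cite[Theorem 1.5]{rsz}, the defocusing problem has a global $H^1$ solution for compatible data in $H^1(\Omega)$ and $H^1_tL^2_{x_1}\cap L^2_tH^{3/2}_{x_1}$. We apply this in both time directions to the data $w_n(0)+y_n$ and $g_n$. This gives solutions $u_n\in Z^1([-1,T+1])$.

These solutions are regular. Indeed, $w_n\in C_tH^2\cap C^1_tL^2$ by \eqref{lin}, and $F(u_n)\in L^\infty_tL^2$. So \eqref{duh} gives $\no{u_n(t')-u_n(0)}_2=O(|t'|)$. Gronwall's inequality for $u_n(\cdot+t')-u_n$ then shows that $u_n$ is Lipschitz in time with values in $L^2$. The equation gives $\Delta_D(u_n-w_n)\in L^\infty_tL^2$, and hence $u_n\in L^\infty_tH^2$.

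\head{Existence and uniqueness.}
Theorem \ref{apriori}, with $s'$ in place of $s$, bounds $u_n$ in $C([0,T];H^{s_1})$ uniformly in $n$. Therefore Proposition \ref{local} applies with exponent $s_1$ on consecutive intervals of a fixed length. It shows that $u_n$ is a Cauchy sequence in $Z^{s_1}([0,T])$.

The limit $u$ solves \eqref{duh} and belongs to $L^{p-1}(0,T;L^\infty)$. By uniqueness, it agrees with the local $H^s$ solution. By the last statement of Proposition \ref{local}, $u\in Z^s([0,T])$. Gronwall's inequality bounds its norm in terms of $T$ and the norms of the data.

\head{Continuity of the data-to-solution map.}
For data in a bounded set, the solutions are bounded in $C([0,T];H^s)$. A bounded number of applications of the Lipschitz estimate in Proposition \ref{local} therefore covers $[0,T]$. This proves Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\bibitem{au} C. Audiard, \emph{Global Strichartz estimates for the Schr\"odinger equation with non zero boundary conditions and applications}, Ann. Inst. Fourier 69 (2019); arXiv:1702.06792.
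\bibitem{bsz} J. Bona, S.-M. Sun and B.-Y. Zhang, \emph{Nonhomogeneous boundary-value problems for one-dimensional nonlinear Schr\"odinger equations}, J. Math. Pures Appl. 109 (2018).
\bibitem{bg} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).
\bibitem{cct} M. Christ, J. Colliander and T. Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.
\bibitem{ckstt} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation}, Math. Res. Lett. 9 (2002).
\bibitem{do} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schr\"odinger equation when $d=2$}, Duke Math. J. 165 (2016).
\bibitem{fll} E. Fan, Y. Li and X. Liu, \emph{Local and global well-posedness for the nonlinear Schr\"odinger equation with nonhomogeneous boundary conditions}, arXiv:2606.03064.
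\bibitem{gl} R. Glassey, \emph{On the blowing up of solutions to the Cauchy problem for nonlinear Schr\"odinger equations}, J. Math. Phys. 18 (1977).
\bibitem{gu} L. Guth, \emph{A short proof of the multilinear Kakeya inequality}, Math. Proc. Cambridge Philos. Soc. 158 (2015).
\bibitem{he} F. Hernandez, \emph{A decomposition for the Schr\"odinger equation with applications to bilinear and multilinear estimates}, arXiv:1507.07463.
\bibitem{hm} A. Himonas and D. Mantzavinos, \emph{Well-posedness of the nonlinear Schr\"odinger equation on the half-plane}, arXiv:1810.02395.
\bibitem{hy} A. Himonas and F. Yan, \emph{The nonlinear Schr\"odinger equation on the half-space}, arXiv:2411.16610.
\bibitem{kpv} C. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. 40 (1991).
\bibitem{pv} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
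\bibitem{rsz} Y. Ran, S.-M. Sun and B.-Y. Zhang, \emph{Nonhomogeneous boundary value problems of nonlinear Schr\"odinger equations in a half plane}, SIAM J. Math. Anal. 50 (2018). Numbering as in arXiv:1609.05418.
\bibitem{sb} W. Strauss and C. Bu, \emph{An inhomogeneous boundary value problem for nonlinear Schr\"odinger equations}, J. Differential Equations 173 (2001).
\bibitem{sz} Q. Su and Z. Zhao, \emph{Global well-posedness and scattering for the three-dimensional defocusing cubic Schr\"odinger equation in $H^s$, $s>\frac12$}, arXiv:2609.24830.
\bibitem{wa} J. Wang, \emph{A new proof of global well-posedness for the mass-critical nonlinear Schr\"odinger equation and its extension to Hamiltonian systems}, arXiv:2611.41180.
\bibitem{pl} \emph{Global well-posedness and scattering for defocusing nonlinear Schr\"odinger equations on $\R^2$ at almost critical regularity}, preprint, arXiv:2612.17276.
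\end{thebibliography}
\end{document}
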